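# When is a posterior predictive p-value a p-value? Calibration is equivalent to ancillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the test statistics whose posterior predictive p-value (ppp) is calibrated. In regular models, with no assumption on the statistic, the ppp is locally asymptotically uniform if and only if the statistic is locally asymptotically ancillary and has vanishing atoms. We also prove a finite-sample, dimension-free form of this equivalence for a range of Gaussian, hierarchical and logistic models. Without any regularity, a statistic with a continuous limit law is calibrated at prior-almost every parameter. Convex statistics of Gaussian limits give valid tests even when calibration fails. Finally, we determine exactly which sub-uniform laws a ppp can have, answering a question of Rubin-Delanchy and Lawson.

## 1. Introduction

Consider a model $Y\sim P_\theta$, a prior $\pi$ with posterior $\Pi(\cdot\mid Y)$, and a real statistic $T=T(Y)$. All spaces are standard Borel, and priors are proper unless called flat. Put
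$$S_\theta(t)=P_\theta(T\ge t),\qquad M(t)=\int S_\theta(t)\,\Pi(d\theta\mid Y),\qquad j(\theta)=\sup_tP_\theta(T=t).$$
The ppp (Rubin, 1984) is $p=M(T)$. The *oracle* p-value, which uses the true parameter, is $U=S_\theta(T)$. It satisfies
$$u-j(\theta)\le P_\theta(U\le u)\le u,\qquad 0\le u\le1. \tag{1}$$
A subscript $n$ denotes the sample size.

### Previous results

Robins, van der Vaart and Ventura (2000) settled the case of asymptotically normal statistics in regular models. The ppp is then asymptotically uniform if the asymptotic mean of the statistic is locally free of $\theta$, and conservative otherwise.

Beyond that case, the results I know give sufficient conditions. Shen and Tokdar (2025), building on Wang and Xu (2021), show that local ancillarity and a continuous limit law suffice. They verify this for Kolmogorov–Smirnov statistics with efficient estimators, and close with the problem of characterizing the calibrated statistics. That ancillarity is also necessary is often stated informally (for example, Gelman, 2013). Section 3 shows that this is false without a hypothesis on the model.

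Under the prior predictive law and without ties, Meng (1994) showed that $p$ is *sub-uniform*, that is, below the uniform law in the convex order. Hence $P(p\le\alpha)\le2\alpha$. Cademartori (2023) relates the gap in this ordering to $\operatorname{Var}(U\mid Y)$. Rubin-Delanchy and Lawson (2014) showed that every sub-uniform law occurs if $T$ may depend on $\theta$. They left open the case where $T$ depends on the data alone.

Other work obtains calibration by changing the procedure (Bayarri and Berger, 2000; Hjort et al., 2006; Bhaduri et al., 2025).

### New results

1. **Characterization in regular models** (Theorem 1). For arbitrary statistics, local calibration is equivalent to local ancillarity, and to asymptotic independence from the score.
2. **Characterization in any dimension** (Theorem 2). Miscalibration and non-ancillarity bound each other in finite samples. In the Gaussian and logistic models considered, the bounds do not depend on the dimension, the sample size or the statistic.
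3. **Automatic calibration** (Theorem 3). At prior-almost every parameter, a continuous limit law alone suffices, even in nonparametric and singular models.
4. **Validity without calibration** (Theorem 4). The validity conclusion of Robins et al. extends from linear to all quasi-convex functions of a Gaussian limit.
5. **The attainable laws** (Theorem 5). This answers the question of Rubin-Delanchy and Lawson.

## 2. Regular models

Let $\Theta\subset\mathbb R^d$. Write $P_{n,h}$ and $S_{n,h}$ for the objects at $\theta=\theta_0+R_nh$, where the $R_n$ are invertible matrices. Call the model *regular at $\theta_0$* if $R_n$ and random vectors $X_n$ can be chosen so that, under $P_{n,0}$:

- $X_n\Rightarrow N(0,I)$, and $\log(dP_{n,h_n}/dP_{n,0})=h\cdot X_n-|h|^2/2+o_P(1)$ whenever $h_n\to h$;
- the posterior law of $h$ is within $o_P(1)$ of $N(X_n,I)$ in total variation.

These are local asymptotic normality and the Bernstein–von Mises property. Usually $R_n=(nI(\theta_0))^{-1/2}$ and $X_n$ is the standardized score.

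**Theorem 1.** *Let the model be regular at $\theta_0$, and let $T_n$ be any real statistics. The following are equivalent.*

*(a) $p_n\Rightarrow\mathrm{Unif}(0,1)$ under $P_{n,h}$ for every $h$ in some nonempty open set.*

*(b) $j_n(\theta_0)\to0$, and $\sup_{|h|\le C}\|S_{n,h}-S_{n,0}\|_\infty\to0$ for every $C$.*

*(c) $j_n(\theta_0)\to0$, and $\sup_t|\operatorname{Cov}_{n,0}(1\{T_n\ge t\},g(X_n))|\to0$ for every bounded continuous $g$.*

*When they hold, (a) holds for all $h$, and $p_n-S_{n,0}(T_n)\to0$ in probability under every sequence contiguous to $P_{n,0}$.*

A calibrated ppp therefore has the same local power as the oracle p-value.

For the proof, let $H_sf(x)=Ef(x+\sqrt s\,Z)$, where $Z\sim N(0,I)$. We use three standard facts about measurable $f$ with $|f|\le1$:

- $H_sH_rf=H_{s+r}f$;
- $|\nabla H_sf|\le s^{-1/2}$;
- (completeness) if $H_1f$ is constant on a nonempty open set, then $f$ equals that constant almost everywhere.

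We also use Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6). If $(X_n,V_n)\Rightarrow(X,V)$ under $P_{n,0}$ and $h_n\to h$, the limit under $P_{n,h_n}$ is the law of $(X,V)$ reweighted by $e^{h\cdot X-|h|^2/2}$.

**Lemma 1.** *Suppose that $(X_n,1\{T_n\ge t_n\})\Rightarrow(X,J)$ under $P_{n,0}$ along a subsequence. Let $f(x)=P(J=1\mid X=x)$. Along that subsequence, $S_{n,h}(t_n)\to H_1f(h)$ locally uniformly in $h$, and*
$$M_n(t_n)=H_2f(X_n)+o_P(1).$$

*Proof.* If $h_n\to h$, the third lemma gives
$$S_{n,h_n}(t_n)\to E\big[Je^{h\cdot X-|h|^2/2}\big]=H_1f(h).$$
This is locally uniform convergence. Now integrate against the posterior. The Bernstein–von Mises property and tightness of $X_n$ give $M_n(t_n)=H_1H_1f(X_n)+o_P(1)$. ∎

*Proof of Theorem 1.* **(a)⇒(b).** Fix any real sequence $t_n$ and put $J_n=1\{T_n\ge t_n\}$. Every subsequence has a further subsequence along which $(X_n,J_n,p_n)\Rightarrow(X,J,Q)$ under $P_{n,0}$. Let $f$ be as in Lemma 1.

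By (a) and the third lemma,
$$E\big[\psi(Q)e^{h\cdot X-|h|^2/2}\big]=\int_0^1\psi$$
for every continuous $\psi$ and all $h$ in an open set. By completeness, as in Basu's theorem, $Q$ is uniform and independent of $X$.

Since $M_n$ is nonincreasing and $p_n=M_n(T_n)$, we have $(2J_n-1)(M_n(t_n)-p_n)\ge0$. Lemma 1 gives, in the limit,
$$(2J-1)\big(H_2f(X)-Q\big)\ge0\quad\text{a.s.}$$
Also $Q\ne H_2f(X)$ almost surely, so $J=1\{Q<H_2f(X)\}$. Conditioning on $X$ yields
$$f=H_2f\quad\text{a.e.}$$
Thus $H_2f=H_{2k}f$ for every $k\ge1$. The gradient bound forces $f$ to equal a constant $c$ almost everywhere.

By Lemma 1, $\sup_{|h|\le C}|S_{n,h}(t_n)-c|\to0$. On the event $\{T_n=t_n\}$ we have $p_n=M_n(t_n)=c+o_P(1)$. Since $Q$ has no atom at $c$, the probability of this event tends to zero. Choosing $t_n$ to nearly attain each supremum in (b) proves (b).

**(b)⇔(c).** The second condition in (b) holds exactly when $H_1f$ is constant for every $f$ arising in Lemma 1. The second condition in (c) holds exactly when $\operatorname{Cov}(f(X),g(X))=0$ for every such $f$ and all $g$. Each statement says that every such $f$ is almost everywhere constant.

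**(b)⇒(a).** The posterior of $h$ is tight in probability. So (b) gives $\|M_n-S_{n,0}\|_\infty\to0$ in probability under $P_{n,0}$, and hence under every contiguous sequence. In particular, $p_n=S_{n,h}(T_n)+o_P(1)$ under $P_{n,h}$. The largest atom of $T_n$ under $P_{n,h}$ is at most $j_n(\theta_0)+2\|S_{n,h}-S_{n,0}\|_\infty\to0$. Apply (1). ∎

**A simple criterion.** Suppose that $(X_n,\rho_n(T_n))\Rightarrow(X,\tau)$, where the $\rho_n$ are increasing bijections of $\mathbb R$ and $\tau$ has a continuous law. Then (c) says exactly that $\tau$ and $X$ are independent. For jointly normal $(X,\tau)$, this is the criterion of Robins et al. The Kolmogorov–Smirnov statistics of Shen and Tokdar satisfy it because their limiting Gaussian process is uncorrelated with the score.

**The parametric bootstrap.** Replace $M_n$ by $S_{n,\hat\theta_n}$, where $\hat\theta_n=\theta_0+R_n(X_n+o_P(1))$. The proof goes through with $H_1$ in place of $H_2$. Beran (1997) used conditions like (b) and (c) to characterize *consistency* of the bootstrap distribution; see also Tuvaandorj (2026) for likelihood ratio tests. Uniformity of a p-value is in general weaker than consistency (Cavaliere and Georgiev, 2020). The new implication here is that (a) alone forces (b).

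## 3. A dimension-free characterization

Draw $\theta\sim\pi$, then $Y\sim P_\theta$, then $\theta'\sim\Pi(\cdot\mid Y)$. Let $P,E$ refer to this joint law, and let $P_\theta,E_\theta$ condition on $\theta$. Define
$$\varepsilon=\sup_{\alpha\in[0,1]}|P(p\le\alpha)-\alpha|,\qquad \varepsilon_F=\int\sup_{\alpha\in[0,1]}|P_\theta(p\le\alpha)-\alpha|\,\pi(d\theta),$$
$$N=E\|S_\theta-S_{\theta'}\|_\infty+E\,j(\theta).$$
Here $\varepsilon$ is the Bayesian calibration error and $\varepsilon_F$ is the average frequentist calibration error. The quantity $N$ measures the atoms of $T$ and how much its law varies across the posterior.

**Ancillarity is not always necessary.** Let $\theta$ be a fair bit. The data reveal $\theta$ with probability $1/2$, and also contain an independent uniform variable $V$. Put $T=V+\theta$ if $\theta$ is revealed, and $T=V+2$ otherwise. In the two cases $p$ equals $1-V/2$ and $(1-V)/2$. So $p$ is exactly uniform under each $\theta$, but $N=1/8$.

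In this example, one data set rules out a hypothesis that a repetition of the experiment may leave plausible. The following quantity controls that behaviour. For $0<a<1$, let
$$c_\theta(a)=\inf\big\{E_\theta[1_A(Y)\,\Pi(B\mid Y)]:\ P_\theta(Y\in A)>a,\ E_\theta\Pi(B\mid Y)>a\big\}.$$
It does not involve $T$. It is measurable in $\theta$, because $A$ and $B$ may be restricted to countable generating algebras. The definition is modelled on reverse hypercontractivity (Borell, 1982).

We bound $c_\theta$ from below in three settings.

- **(R)** The prior is fixed, and the models are regular at $\pi$-almost every $\theta$.
- **(G)** $Y\sim N(\theta,I_d)$, and $\operatorname{Cov}(\theta\mid Y=y)\preceq KI$ for all $y$.
- **(L)** Given $\theta\in\mathbb R^n$, the $Y_i$ are independent with positive densities $e^{\ell_i(y,\theta_i)}$. Each difference $\ell_i(y,\cdot)-\ell_i(y',\cdot)$ is 1-Lipschitz. Every posterior has a density $e^{-V}$ on an affine subspace, with $V-|\cdot|^2/(2K)$ convex and possibly infinite.

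**Theorem 2.** *For every model, prior and statistic,*
$$\varepsilon\le\varepsilon_F\le3\sqrt N. \tag{2}$$
*Conversely, for every integer $m\ge3$, with $\delta=1/m$, and every $c\in(0,1]$,*
$$N\le4\delta+\sqrt{2\varepsilon}+\frac{14\,\varepsilon}{c\,\delta^2}+\pi\{\theta:c_\theta(\delta^2)<c\}. \tag{3}$$
*In particular:*

- *Under (R), the conditions $\varepsilon_n\to0$, $\varepsilon_{F,n}\to0$ and $N_n\to0$ are equivalent.*
- *Under (G), $N\le C_K\,\varepsilon^{1/(2q+3)}$, where $q=1+(1+2\sqrt K)^2$.*
- *Under (L), $N\le C_K\,(\log(e/\varepsilon))^{-1/2}$.*

*The constants $C_K$ depend only on $K$.*

Case (R) complements Theorem 1. Pointwise calibration at almost every $\theta$ gives $\varepsilon_{F,n}\to0$, so it already forces $N_n\to0$. The exponents in the other two cases are not claimed to be optimal.

**Examples of (G).** Every log-concave prior gives $K=1$, by the Brascamp–Lieb inequality. This includes Gaussian process regression and the Bayesian lasso with known noise variance and fixed hyperparameters, taking $\theta$ to be the mean vector. Every product prior on $[-R,R]^d$ gives $K=R^2$.

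The hierarchical model $\theta_i\mid\tau\sim N(0,\tau^2)$, with $b=1/(1+\tau^2)$ uniform on $(0,1)$, gives $K=9$. Indeed,
$$\operatorname{Cov}(\theta\mid y)=E(1-b\mid y)\,I+\operatorname{Var}(b\mid y)\,yy^\top,$$
and the posterior density of $b$ is proportional to $b^{d/2}e^{-b|y|^2/2}$. Brascamp–Lieb gives $\operatorname{Var}(b\mid y)\le(2/d)E(b^2\mid y)$. Comparison with the untruncated gamma law gives
$$E(b^2\mid y)\le\min\{1,(d+2)(d+4)/|y|^4\}\le(d+3)/|y|^2.$$
Hence $|y|^2\operatorname{Var}(b\mid y)\le8$.

**Examples of (L).** Take logistic regression with any design and any number of covariates, with $\theta$ the vector of linear predictors. The prior of $\theta$ may be Gaussian with covariance at most $KI$. It may also be any log-concave prior that keeps the success probabilities in $[\rho,1-\rho]$, with $K=1/(\rho(1-\rho))$.

### Proof of (2)

The first inequality is immediate. Put $U'=S_{\theta'}(T)$. Since $p=E(U'\mid\theta,Y)$, we have $E|p-U|\le N$. By (1), for every $r>0$,
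$$\sup_\alpha|P_\theta(p\le\alpha)-\alpha|\le j(\theta)+r+E_\theta|p-U|/r.$$
Integrating and optimizing over $r$ gives $\varepsilon_F\le N+2\sqrt N$. Since also $\varepsilon_F\le1$, (2) follows. ∎

### Proof of (3)

**Step 1: the two tail functions agree at the observed value.** Comparing two independent copies of $T$ gives
$$E_\theta U=\tfrac12+\tfrac12\sum_tP_\theta(T=t)^2.$$
We have $p=E(U\mid Y)$, which is Meng's identity. So $EU=Ep\le\frac12+\varepsilon$, and
$$E\,j(\theta)^2\le2\varepsilon. \tag{4}$$
By (1), $u-P(U\le u)\ge0$. Therefore
$$EU^2-\tfrac13=\int_0^12u\,\{u-P(U\le u)\}\,du\le2\big(EU-\tfrac12\big)\le2\varepsilon.$$
Also $Ep^2\ge\frac13-\varepsilon$. Given $Y$, the variables $U$ and $U'$ are i.i.d. with mean $p$. Thus
$$E(U-U')^2=2(EU^2-Ep^2)\le6\varepsilon. \tag{5}$$

**Step 2: they agree everywhere.** Call $\theta$ *good* if
$$j(\theta)\le\delta/2,\qquad c_\theta(\delta^2)\ge c,\qquad E_\theta(U-U')^2<c\delta^2.$$
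By (4), (5) and Markov's inequality, the remaining parameters have prior mass at most $14\varepsilon/(c\delta^2)+\pi\{c_\theta(\delta^2)<c\}$.

Fix a good $\theta$. For $0\le k<m$, let $A_k=\{k\delta<U\le(k+1)\delta\}$, an event determined by $Y$. By (1), $P_\theta(A_k)\ge\delta/2>\delta^2$.

Let $B_k$ be the set of parameters $\vartheta$ for which some rational $t$ satisfies one of the following:

1. $S_\theta(t)\le k\delta$ and $S_\vartheta(t)>(k+2)\delta$;
2. $S_\theta(t)>(k+1)\delta$ and $S_\vartheta(t)<(k-1)\delta$.

Suppose that $A_k$ occurs and $\theta'\in B_k$. In case 1, monotonicity gives $T<t$, so $U'>U+\delta$. In case 2 it gives $T>t$, so $U'<U-\delta$. If $P_\theta(\theta'\in B_k)>\delta^2$, the definition of $c_\theta$ would then give $E_\theta(U-U')^2\ge c\delta^2$. Since $\theta$ is good, $P_\theta(\theta'\in B_k)\le\delta^2$ for every $k$.

Now suppose that $\|S_\vartheta-S_\theta\|_\infty>3\delta$. By left continuity, $|S_\vartheta(t)-S_\theta(t)|>3\delta$ at some rational $t$. If the difference is positive, case 1 holds with $k=\lceil S_\theta(t)/\delta\rceil$. If it is negative, case 2 holds with $k=\lceil S_\theta(t)/\delta\rceil-2$. In both cases $0\le k<m$. Hence
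$$P_\theta(\|S_{\theta'}-S_\theta\|_\infty>3\delta)\le m\delta^2=\delta.$$
So $E_\theta\|S_{\theta'}-S_\theta\|_\infty\le4\delta$ for good $\theta$. Adding the mass of the other parameters and the bound $Ej\le\sqrt{2\varepsilon}$ gives (3). ∎

### Proof of the three cases

Let $A,B$ be admissible in the definition of $c_\theta(a)$. Then
$$P_\theta\{\Pi(B\mid Y)>a/2\}>a/2. \tag{6}$$

**Case (R).** Fix a regular point $\theta$. Choose $\rho$ and $\eta_n\to0$ so that, for large $n$, the following event $G_n$ has probability at least $1-a/4$: $|X_n|\le\rho$, and the posterior of $h$ is within $\eta_n$ of $N(X_n,I)$.

By (6), some data set in $G_n$ gives $B$ posterior mass above $a/2$. For $\gamma_x=N(x,I)$, Cauchy–Schwarz gives $\gamma_{x'}(\cdot)\ge\gamma_x(\cdot)^2e^{-|x-x'|^2}$. So, for large $n$, throughout $G_n$,
$$\Pi(B\mid Y)\ge(a/2-\eta_n)^2e^{-4\rho^2}-\eta_n.$$
Since $P_\theta(A\cap G_n)\ge3a/4$, we obtain $\liminf_nc_{n,\theta}(a)>0$. If $\varepsilon_n\to0$, let $n\to\infty$, then $c\to0$, then $\delta\to0$ in (3). This gives $N_n\to0$, and (2) gives the other implications.

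In the remaining two cases, every posterior is equivalent to the prior. The case $\pi(B)=1$ is trivial, so assume $0<\pi(B)<1$. Put
$$\varphi(y)=\sqrt{-\log\Pi(B\mid y)}\in(0,\infty),\qquad r=\sqrt{\log(2/a)}.$$
By (6), $P_\theta(\varphi\le r)\ge a/2=e^{-r^2}$.

**Case (G).** Changing $y$ tilts the posterior exponentially. The covariance bound therefore gives, for unit vectors $v$,
$$E\big[e^{\lambda v\cdot(\theta-E(\theta\mid y))}\mid y\big]\le e^{K\lambda^2/2}.$$
Let $w=E(\theta\mid y,\theta\in B)-E(\theta\mid y)$. Differentiating Bayes' formula shows that $w=\nabla\log\Pi(B\mid y)$. Restrict the expectation above to $B$ and apply Jensen's inequality:
$$\lambda\,v\cdot w\le\varphi(y)^2+K\lambda^2/2.$$
Hence $|w|\le\sqrt{2K}\,\varphi(y)$, and $|\nabla\varphi|=|w|/(2\varphi)\le\sqrt{K/2}$.

By Gaussian concentration, each tail of $\varphi-E_\theta\varphi$ beyond $t$ has probability at most $e^{-t^2/K}$. The lower tail gives $E_\theta\varphi\le(1+\sqrt K)r$. The upper tail then gives
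$$P_\theta\{\varphi>(1+2\sqrt K)r\}\le a/2.$$
Removing this event from $A$ shows that $c_\theta(a)\ge(a/2)^q$. In (3), take $c=(\delta^2/2)^q$ and $\delta$ of order $\varepsilon^{1/(2q+3)}$.

**Case (L).** A strongly log-concave law $\nu$ as in (L) satisfies two standard inequalities (Bobkov and Ledoux, 2000):
$$W_2^2(\nu',\nu)\le2K\,\mathrm{KL}(\nu'\,\|\,\nu),\qquad \int e^{\lambda(g-\int g\,d\nu)}d\nu\le e^{K\lambda^2/2}\quad\text{for 1-Lipschitz }g.$$
Fix $y$ and $y'$. By the first inequality, we can couple $\zeta\sim\Pi(\cdot\mid y)$ and $\zeta'\sim\Pi(\cdot\mid y,B)$ so that
$$\sum_id_i^2\le2K\varphi(y)^2,\qquad d_i=(E|\zeta_i-\zeta_i'|^2)^{1/2}.$$

Let $y^{(i)}$ be $y$ with $y_i$ replaced by $y_i'$. Put $g_i(\vartheta)=\ell_i(y_i',\vartheta_i)-\ell_i(y_i,\vartheta_i)$. The density of $\Pi(\cdot\mid y^{(i)})$ with respect to $\Pi(\cdot\mid y)$ is $L_i=e^{g_i}/Ee^{g_i(\zeta)}$. The second inequality and Jensen's inequality give $EL_i(\zeta)^2\le e^{2K}$.

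Now apply Jensen's inequality with $L_i(\zeta)$ as a probability density, followed by Cauchy–Schwarz:
$$\frac{\Pi(B\mid y^{(i)})}{\Pi(B\mid y)}=EL_i(\zeta')\ge E\big[L_i(\zeta)e^{-|\zeta_i-\zeta_i'|}\big]\ge\exp\big(-E[L_i(\zeta)|\zeta_i-\zeta_i'|]\big)\ge\exp(-e^Kd_i).$$
Thus $\varphi(y^{(i)})^2-\varphi(y)^2\le e^Kd_i$, and
$$\sum_i\big(\varphi(y^{(i)})-\varphi(y)\big)_+^2\le\frac{e^{2K}\sum_id_i^2}{4\varphi(y)^2}\le\kappa:=\tfrac12Ke^{2K}.$$
In particular, $\varphi$ has bounded differences and so is bounded. The Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1) bounds its variance by the expectation of the left side over independent $y,y'\sim P_\theta$. So $\operatorname{Var}_\theta\varphi\le\kappa$.

Chebyshev's inequality gives first $E_\theta\varphi\le r+\sqrt{2\kappa/a}$, and then $P_\theta\{\varphi>r+2\sqrt{2\kappa/a}\}\le a/2$. Therefore
$$c_\theta(a)\ge\frac a2\exp\Big\{-\big(r+2\sqrt{2\kappa/a}\big)^2\Big\}\ge e^{-C/a},$$
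where $C$ depends only on $K$. In (3), take $c=e^{-Cm^2}$ and $m=\lfloor\sqrt{\log(1/\varepsilon)/(2C)}\rfloor$.

In both (G) and (L), values of $\varepsilon$ bounded away from zero are covered by $N\le2$. For $\varepsilon=0$, let $m\to\infty$. This completes the proof of Theorem 2. ∎

## 4. Calibration is automatic almost everywhere

Shen and Tokdar verify ancillarity for each statistic by an analysis under contiguous alternatives. Outside a prior-null set, neither that step nor regularity is needed.

**Theorem 3.** *Let $(Y_1,Y_2,\dots)\sim P_\theta$, and let $\pi$ be any prior. Let $T_n$ and the posterior be based on $Y_1,\dots,Y_n$. Assume one of the following:*

- *the sequence is stationary and ergodic (for example, i.i.d.) under every $\theta$;*
- *$\theta$ has a consistent estimator.*

*Suppose that, for $\pi$-almost every $\theta$, $T_n$ converges under $P_\theta$ to a continuous law, which may depend on $\theta$. Then, for $\pi$-almost every $\theta$,*
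$$\|M_n-S_{n,\theta}\|_\infty\to0\quad P_\theta\text{-a.s.},\qquad p_n\Rightarrow\mathrm{Unif}(0,1)\text{ under }P_\theta.$$

*Proof.* We follow Doob's (1949) approach to posterior consistency. Work under the joint law, and let $\mathcal F_n=\sigma(Y_1,\dots,Y_n)$. Fix $t$ and put $\xi_n=S_{n,\theta}(t)$. By hypothesis, $\xi_n\to\xi=S_{\infty,\theta}(t)$ almost surely, where $S_{\infty,\theta}$ is the tail function of the limit law.

Each $\xi_n$ agrees almost surely with an $\mathcal F_\infty$-measurable variable. In the ergodic case, it is the limit of the averages over $k$ of $1\{T_n(Y_{k+1},\dots,Y_{k+n})\ge t\}$. In the other case, $\theta$ is the almost sure limit of a subsequence of the estimators. Hence $E(\xi\mid\mathcal F_\infty)=\xi$.

For uniformly bounded $\xi_n\to\xi$ almost surely, one has $E(\xi_n\mid\mathcal F_n)\to E(\xi\mid\mathcal F_\infty)$ almost surely (Blackwell and Dubins, 1962). Therefore
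$$M_n(t)=E(\xi_n\mid\mathcal F_n)\to S_{\infty,\theta}(t)\quad\text{a.s.}$$

By Fubini's theorem, for $\pi$-almost every $\theta$ this holds $P_\theta$-almost surely at all rational $t$. Since $S_{\infty,\theta}$ is continuous, Pólya's theorem shows that both $M_n$ and $S_{n,\theta}$ converge to it uniformly. Thus $p_n-S_{\infty,\theta}(T_n)\to0$, and $S_{\infty,\theta}(T_n)$ is asymptotically uniform. ∎

The theorem requires no smoothness and no posterior contraction rate. The conservative examples of Robins et al. fall outside it because their statistics converge only after a $\theta$-dependent centering. For the bootstrap, Putter and van Zwet (1996) prove a related result with an exceptional set of first category.

The null set cannot be removed. In the $N(\theta,1)$ model with a normal prior, let $T_n=n\bar Y^2$ if $|\bar Y|\le n^{-1/4}$, and $T_n=Y_1-Y_2$ otherwise. The limit law is continuous for every $\theta$. But at $\theta=0$, $p_n$ converges in law to $P(|X+\sqrt2Z|\ge|X|\mid X)>1/2$, where $X,Z$ are independent standard normals.

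## 5. Convex statistics give valid tests

Call a Borel function $\Gamma$ *quasi-convex* if every set $\{\Gamma<t\}$ is convex. Maxima, ranges, norms, positive semidefinite quadratic forms and largest eigenvalues of symmetric matrices are examples.

**Theorem 4.** *(a) Let $Y$ be a Gaussian vector with known nonsingular covariance. Let its mean lie in a linear subspace that carries the flat prior, and let $T$ be quasi-convex. Let $p^*$ be the exact p-value of $T$ conditional on the generalized least squares fit. Then, for every data set,*
$$p\ge\min(p^*,1/2).$$
*Hence $P_\theta(p\le\alpha)\le\alpha$ for every $\theta$ and every $\alpha<1/2$.*

*(b) Let the model be regular at $\theta_0$. Suppose that, under $P_{n,0}$,*
$$(X_n,\rho_n(T_n))\Rightarrow(X,\Gamma(\xi)).$$
*Here the $\rho_n$ are increasing bijections of $\mathbb R$ that may depend on $\theta_0$, and $\xi$ takes values in a separable Banach space. Assume that $(X,\xi)$ is jointly Gaussian, $\Gamma$ is quasi-convex, and $\Gamma(\xi)$ has a continuous law. Then*
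$$\limsup_nP_{n,h}(p_n\le\alpha)\le\alpha\qquad\text{for every }h\text{ and every }\alpha<1/2.$$

*Both parts also hold for the parametric bootstrap with an efficient estimator.*

In (a), the ppp rejects only when the conditional test does, so it is never more powerful. In (b), the reference distribution need not be consistent.

The proof uses Ehrhard's (1983) inequality; see Bogachev (1998, §4.2). For a Gaussian measure $\gamma$, convex Borel sets $C_0,C_1$ of positive measure, and $0<\lambda<1$,
$$\Phi^{-1}\big(\gamma((1-\lambda)C_0+\lambda C_1)\big)\ge(1-\lambda)\Phi^{-1}(\gamma(C_0))+\lambda\Phi^{-1}(\gamma(C_1)).$$

**Lemma 2.** *Let $W$ be Gaussian in a separable Banach space, $A$ a linear map from $\mathbb R^d$ into that space, and $C$ a convex Borel set. Put $f(x)=P(Ax+W\notin C)$. Then $H_sf\ge\min(f,1/2)$ for every $s>0$.*

*Proof.* Put $a(x)=\Phi^{-1}(1-f(x))\in[-\infty,\infty]$. Ehrhard's inequality, applied to translates of $C$, shows that
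$$\mathcal C=\{(x,z):z<a(x)\}$$
is convex. With $Z_0$ a standard normal variable independent of $Z$,
$$1-H_sf(x)=P\{(x+\sqrt sZ,Z_0)\in\mathcal C\}.$$

Fix $x$ and put $b=\max(a(x),0)$. If $b=\infty$, then $f(x)=0$ and there is nothing to prove. Otherwise $(x,b)\notin\mathcal C$. So there is $(v,w)\ne0$ such that $v\cdot(x'-x)+wz\le wb$ for all $(x',z)\in\mathcal C$. Since $b\ge0$,
$$1-H_sf(x)\le\Phi\bigg(\frac{wb}{\sqrt{s|v|^2+w^2}}\bigg)\le\Phi(b)=\max\{1-f(x),\tfrac12\}.\qquad∎$$

*Proof of Theorem 4.* (a) Write $Y=AX+W$. Here $X\sim N(h,I)$ is the standardized fit, and $W$ is the independent residual, whose law is free of $h$. Put $f_t(x)=P\{T(Ax+W)\ge t\}$.

The posterior of $h$ is $N(X,I)$. Evaluated at $t=T$, we have $p^*=f_t(X)$ and $p=H_2f_t(X)$, and the bootstrap p-value is $H_1f_t(X)$. Lemma 2 gives the inequality. Applying (1) conditionally on $X$ gives $P_\theta(p^*\le\alpha)\le\alpha$.

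(b) The ppp is unchanged by $\rho_n$, so we may take $\rho_n$ to be the identity. Gaussian regression gives $\xi=AX+W$, with $W$ independent of $X$. Put
$$f_t(x)=P\{\Gamma(Ax+W)\ge t\},\qquad m(x,t)=H_2f_t(x).$$
The function $m$ is Lipschitz in $x$, uniformly in $t$. For each $x$, it is a continuous tail function in $t$, because the law of $(x+\sqrt2Z,W)$ is absolutely continuous with respect to that of $(X,W)$.

Lemma 1 gives $M_n(t)=m(X_n,t)+o_P(1)$ for each $t$. By monotonicity in $t$ and tightness of $X_n$, this holds uniformly in $t$. Contiguity and the third lemma now give $p_n\Rightarrow m(X,\tau)$ under $P_{n,h}$, where $X\sim N(h,I)$ and $\tau=\Gamma(AX+W)$.

By Lemma 2, $m(X,\tau)\ge\min\{f_\tau(X),1/2\}$. By (1), $P\{f_\tau(X)\le\alpha\mid X\}\le\alpha$. The portmanteau theorem finishes the proof. For the bootstrap, use $H_1$. ∎

**Convexity cannot be dropped.** Let $Y_1,Y_2$ be independent $N(\theta,1)$ with a flat prior, and put $V=\Phi((Y_1-Y_2)/\sqrt2)$. Let $T=V$ if $V\le1-2\alpha$, and $T=1+e^{Y_1+Y_2}$ otherwise. Then $p=\alpha$ whenever $V>1-2\alpha$. So $P_\theta(p\le\alpha)=2\alpha$ for every $\theta$.

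## 6. Which laws can a ppp have?

For a law $\mu$ on $[0,1]$ with distribution function $F$, put
$$D(s)=\int_0^s(u-F(u))\,du=\frac{s^2}2-\int(s-u)_+\,\mu(du).$$
The law is sub-uniform exactly when $D\ge0$ and $D(1)=0$. Call the component intervals of the open set $\{D>0\}$ its *blocks*.

**Theorem 5.** *A sub-uniform law $\mu$ is the prior predictive law of the ppp of some statistic $T(Y)$, in some model with a proper prior, if and only if there is no block on which $\mu$ is concentrated at a single point.*

*Proof.* Every zero $s$ of $D$ is a minimum. The one-sided derivatives there give $F(s-)=F(s)=s$. It follows that $\mu$ agrees with Lebesgue measure on $\{D=0\}$, and has the same mass and mean as Lebesgue measure on each block.

**Necessity.** Suppose that $p\sim\mu$. Since $EU=Ep=1/2$, the first identity in the proof of (3) gives $j(\theta)=0$ almost surely. So $U$ is uniform given $\theta$. At a zero $s$ of $D$,
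$$E(s-U)_+=E(s-p)_+=E[(s-U)1\{p<s\}].$$
This forces $\{U<s\}=\{p<s\}$ almost surely. Hence $\{U\in I\}=\{p\in I\}$ almost surely for every block $I$.

Suppose that $\mu$ is concentrated on $I$ at one point. That point must be the midpoint $c$. Conditioning on $Y$ gives
$$E[(U-c)1\{U\in I\}\arctan T]=E[(p-c)1\{p\in I\}\arctan T]=0.$$
But given $\theta$ and $U\in I$, the variable $U$ is uniform with mean $c$. Moreover, a strictly larger value of $U=S_\theta(T)$ means a strictly smaller value of $T$. The conditional covariance of $U$ and $\arctan T$ is therefore strictly negative. So the left side is strictly negative, a contradiction.

**Sufficiency.** We construct random variables $(\theta,U,Q,R)$ such that:

1. $\theta$ and $U$ are independent and uniform on $(0,1)$;
2. $R=r(\theta,U)$, where $r$ is strictly increasing in its second argument;
3. $Q\sim\mu$ and $E(U\mid Q,R)=Q$.

Given these, take $Y=(Q,R)$ and $T=-R$, and let $P_\theta$ be the conditional law of $Y$ given $\theta$. Then $S_\theta(T)=U$, so $p=E(U\mid Y)=Q$.

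First suppose that $(0,1)$ is the only block and that $\mu$ is not a point mass.

*Step 1: splitting $\mu$.* Define a strictly increasing function $k_0$ by
$$k_0'(u)=\min\{D(v):v\text{ between }u\text{ and }1/2\},\qquad\int_0^1k_0=0.$$
Then $k_0(s)-k_0(0)\le D(s)$ for $s\le1/2$, and $k_0(1)-k_0(s)\le D(s)$ for $s\ge1/2$.

Choose $J=[\delta,1-\delta]$, with $0<\delta<1/2$, so that $\mu|_J$ has at least two support points. The functions $1$ and $u$ are then linearly independent in $L^2(\mu|_J)$. So there is an affine function $w$ for which the signed measure $\eta=(k_0+w1_J)\mu$ has the same mass and first moment as $k_0(u)\,du$. Put
$$D_1(s)=\int(s-u)_+\,\{k_0(u)\,du-\eta(du)\}.$$

For $s<\delta$, we have
$$D_1(s)-k_0(0)D(s)=\int(s-u)_+\,(k_0(u)-k_0(0))\,\{du-\mu(du)\}.$$
The right side is a difference of two numbers in $[0,k_0(s)-k_0(0)]$, so its absolute value is at most $D(s)$. Because masses and means match, we may replace $(s-u)_+$ by $(u-s)_+$ in both $D$ and $D_1$. This gives $|D_1(s)-k_0(1)D(s)|\le D(s)$ for $s>1-\delta$. On $J$, the function $D$ is bounded away from zero. Hence $|D_1|\le CD$ on $[0,1]$ for some $C$.

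For small $\lambda>0$, put $k=\lambda k_0$ and $\mu_\pm=\mu\pm\lambda\eta$. Then $|k|<1$, the $\mu_\pm$ are probability measures, and $D\pm\lambda D_1\ge0$. Thus $\mu_\pm$ lies below $(1\pm k(u))\,du$ in the convex order.

*Step 2: building the model.* Draw a fair sign $\sigma$. By Strassen's (1965) theorem, laws in convex order admit a martingale coupling; Rubin-Delanchy and Lawson use the same tool. So, given $\sigma$, we can draw
$$Q\sim\mu_\sigma,\qquad U\sim(1+\sigma k(u))\,du,\qquad\text{with }E(U\mid Q,\sigma)=Q.$$
Given $\sigma$, draw $R$ independently of $(Q,U)$, with density $1+\sigma(2x-1)$ on $(0,1)$. Property 3 follows.

Averaging over $\sigma$ shows that $(R,U)$ has density $1+(2x-1)k(u)$. So $U$ is uniform. Define
$$\theta=R-k(U)R(1-R).$$
This is the conditional distribution function of $R$ given $U$, evaluated at $R$. It is therefore uniform and independent of $U$, which is property 1. It is strictly increasing in $R$ and strictly decreasing in $U$, which gives property 2.

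*Step 3: general $\mu$.* Choose each block $I$ with probability $|I|$. Apply the construction to the rescaled restriction of $\mu$ to $I$. Map $U,Q,R$ affinely back into $I$, leaving $\theta$ unchanged. With the remaining probability, draw $U$ uniformly from $\{D=0\}$, set $Q=R=U$, and draw an independent uniform $\theta$.

Property 1 is clear. Property 2 holds because $R$ lies in a block exactly when $U$ does, and $R=U$ elsewhere. Property 3 holds because $R$ identifies the case that was chosen. ∎

**Corollary.** *For a statistic without ties and a proper prior, $P(p\le\alpha)<2\alpha$ for every $\alpha\in(0,1/2]$. The constant 2 cannot be improved. Every sub-uniform law is a total variation limit of attainable laws.*

*Proof.* If $F(\alpha)\ge2\alpha$, then $D(2\alpha)\ge0$ forces the restriction of $\mu$ to $[0,2\alpha)$ to be an atom of mass $2\alpha$ at $\alpha$. Then $(0,2\alpha)$ is a block of the excluded kind.

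Conversely, for any sub-uniform $\mu$ and $0<\lambda<1$, the law $(1-\lambda)\mu+\lambda\,\mathrm{Unif}(0,1)$ is attainable by Theorem 5. Apply this to the law with an atom of mass $2\alpha$ at $\alpha$ and density 1 on $[2\alpha,1]$, and let $\lambda\to0$. ∎
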